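# Exact bounds for relaxed core stability in hedonic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that no coalition of at most $q$ agents blocks an outcome of a symmetric $\alpha$-hedonic game. By what factor can all members of a coalition of size $m>q$ improve? Demeulemeester and Peters proved an upper bound and left its tightness open, even for fractional and additively separable games. We replace their bound by a knapsack bound that is never larger and can be smaller by an arbitrarily large factor. We prove that the new bound is exact for all $q$ and $m$ whenever $1/\alpha$ is concave or convex. This settles fractional games, additively separable games, all power laws, and every $\alpha$ when $q\le4$. For additively separable games with nonnegative valuations, we improve the upper bound further in an infinite range of parameters.

## 1. Setting and previous results

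A *symmetric $\alpha$-hedonic game* consists of a finite set of agents, real valuations $w(u,v)=w(v,u)$ with $w(v,v)=0$, and positive numbers $\alpha_2,\alpha_3,\dots$. For a set $S$ and any agent $v$, put
$$d_S(v)=\sum_{u\in S}w(u,v).$$
A member $v$ of a coalition $S$ has utility $\alpha_{|S|}d_S(v)$, and an agent alone has utility $0$. Additively separable games (ASHGs) have $\alpha_s=1$. Fractional games (FHGs) have $\alpha_s=1/s$. Following [1], $\alpha$ is *hospitable* if $(s-1)\alpha_s$ is nondecreasing.

An *outcome* is a partition of the agents. Let $b_v$ denote the utility of $v$ in the outcome. The outcome is *$(s,\lambda)$-stable* if every coalition $S$ of size $s$ has a member $v$ with $\alpha_sd_S(v)\le\lambda b_v$.

Fix $q\ge2$ and tolerances $k_2,\dots,k_q\ge1$. Call an outcome *locally stable* if all $b_v\ge0$ and it is $(s,k_s)$-stable for $2\le s\le q$. When all $k_s=1$, this is the $q$-size core stability of Fanelli, Monaco and Moscardelli [2]. When all $k_s=k$, it is the hypothesis of the main theorem of [1].

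For $m>q$, let $f^*(q,m)$ be the least $\lambda\ge0$ such that every locally stable outcome, in every game with the given $\alpha$, is $(m,\lambda)$-stable. Throughout, we write
$$p=q-1,\qquad N=m-1=tp+r\quad(0\le r<p),$$
$$g(0)=0,\qquad g(n)=\frac{k_{n+1}}{\alpha_{n+1}}\quad(1\le n\le p).$$
In this notation, local stability gives the following property.

> **(S)** For $1\le n\le p$, every set $S$ of size $n+1$ has a member $v$ with $d_S(v)\le g(n)b_v$.

**The best previous results.** For constant tolerance, Demeulemeester and Peters [1, Theorem 1] proved
$$f^*(q,m)\le\max\{1,\alpha_mD\},\qquad D=t\,g(p)+g(r).\tag{1}$$
This confirmed two conjectures of [2]. They proved that (1) is tight in the following cases [1, Theorems 3–7 and Table 2]:

- for hospitable $\alpha$, when $r=0$ or $q=3$;
- for FHGs and ASHGs, when $q=4$, when $m=q+1$, and for finitely many further pairs found by computer.

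Their smallest open case for FHGs and ASHGs was $(q,m)=(5,10)$. For FHGs with $k=1$, they placed its value between $1.156$ and $1.2$. They posed the problem of closing the remaining gaps for FHGs, ASHGs and hospitable games. I know of no later improvement.

## 2. New results

Define
$$G=\min\Big\{\sum_i g(n_i)\ :\ n_i\in\{1,\dots,p\},\ \sum_i n_i=N\Big\}.$$

**Theorem 1.** For every $\alpha$, all tolerances, and all $m>q\ge2$,
$$f^*(q,m)\le\alpha_mG.$$

The number $D$ is the cost of one particular partition of $N$, so Theorem 1 implies (1). Our main result is that this bound is exact in broad generality.

**Theorem 2.** We have $f^*(q,m)=\alpha_mG$ in each of the following cases.

**(a)** The sequence $g(1),\dots,g(p)$ is concave. In this case
$$G=\min\{Ng(1),\ \ tg(p)+rg(1),\ \ tg(p)+g(r)\}.$$

**(b)** The sequence $g(1),\dots,g(p)$ is convex. In this case, with $g$ interpolated linearly on $[1,p]$,
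$$G=\min\{\,j\,g(N/j)\ :\ j\in\mathbb Z,\ N/p\le j\le N\,\}.$$

**(c)** The ratio $g(n)/n$ is nonincreasing and $m\le2q-1$. In this case
$$G=\min\{\,g(n)+g(N-n)\ :\ n\in\mathbb Z,\ N-p\le n\le p\,\}.$$

**Corollary 3.** Let all tolerances equal $k$.

1. For all $m>q\ge2$,
$$f^*_{\rm FHG}(q,m)=k\Big(1+\frac1m\Big\lfloor\frac{m-2}{q-1}\Big\rfloor\Big),\qquad f^*_{\rm ASHG}(q,m)=k\Big(1+\Big\lfloor\frac{m-2}{q-1}\Big\rfloor\Big).$$
2. The equality $f^*(q,m)=\alpha_mG$ holds for every power law $\alpha_s=s^{-\gamma}$ with $\gamma\in\mathbb R$. It also holds for every $\alpha$ if $q\le4$, and for every hospitable $\alpha$ if $m\le2q-1$.
3. The equality $f^*(q,m)=\alpha_mD$ holds for all $m>q\ge2$ if and only if the sequence $0,1/\alpha_2,1/\alpha_3,\dots$ is concave.

The gain over (1) can be large even for hospitable $\alpha$, and even if (1) is optimized over all $q'\le q$. Here are two examples with $k=1$ and $q=5$.

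- Let $\alpha_s=c^s$ with $c>1$, and let $m=11$. The partition $10=4+3+3$ gives $f^*\le3c^7$. For every $q'\le5$, the partition used in (1) has a part of size $1$ or $2$, so that bound is at least $c^8$.
- Let $\alpha_s=1/\max\{3,s-1\}$, so that $(g(1),\dots,g(4))=(3,3,3,4)$. Every $N\ge6$ is a sum of threes and fours. Hence no coalition of size $m\ge7$ blocks at all. By contrast, (1) exceeds $1$ for every $q'\le5$ whenever $N\equiv1\pmod{12}$.

Our extremal games use negative valuations, which the model of [1] allows. The next theorem shows that this is unavoidable in general.

**Theorem 4.** Consider ASHGs with nonnegative valuations and constant tolerance $k$. If $t\ge2$ and $r\ge1$, then every locally stable outcome is $(m,\lambda)$-stable for
$$\lambda=k\Big(t+\frac78+10\,\frac{r+\sqrt q}{q-r}\Big).$$

For these parameters, (1) gives $k(t+1)$. Theorem 4 gives $k(t+\frac78+o(1))$ as $r/q\to0$, uniformly in $t\ge2$.

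## 3. Proof of Theorem 1

Write $w(S)$ for the sum of the valuations over unordered pairs in $S$, and put $b(S)=\sum_{v\in S}b_v$. For disjoint sets, $w(S,T)$ is the sum of the valuations between them.

The potential in the next lemma is, up to scaling, the modified social welfare of [1]. We maximize it for one block at a time, which allows blocks of different sizes.

**Lemma 5.** Assume (S). Let $1\le n\le p$ and $|U|>n$. Then there is a set $T\subset U$ of size $n$ such that $d_T(v)\le g(n)b_v$ for all $v\in U\setminus T$.

*Proof.* Put $\Phi(S)=w(S)-g(n)b(S)$. By symmetry of $w$, for $x\in S$ we have
$$\Phi(S)-\Phi(S\setminus\{x\})=d_S(x)-g(n)b_x.$$
Let $T$ maximize $\Phi$ among the $n$-subsets of $U$. Take $v\in U\setminus T$ and put $S=T\cup\{v\}$. By (S), some $x\in S$ satisfies
$$\Phi(S)\le\Phi(S\setminus\{x\})\le\Phi(T).$$
Therefore $d_T(v)-g(n)b_v=\Phi(S)-\Phi(T)\le0$. ∎

Now let $|C|=m$, and let $N=n_1+\dots+n_\ell$ be a partition of cost $G$. Apply Lemma 5 successively to the agents that remain, removing from $C$ blocks $T_1,\dots,T_\ell$ of sizes $n_1,\dots,n_\ell$. Exactly one agent $v$ is left, and
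$$d_C(v)=\sum_i d_{T_i}(v)\le\sum_i g(n_i)b_v=Gb_v.$$
Multiplying by $\alpha_m$ proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 Witnesses

A *witness for $K$* is a set $V$ of $m$ agents, with symmetric valuations and prescribed *baselines* $b_v>0$, such that (S) holds and $d_V(v)\ge Kb_v$ for all $v\in V$.

**Lemma 6.** If there is a witness for $K$, then $f^*(q,m)\ge\alpha_mK$.

*Proof.* We realize the baselines by an actual outcome. Give each $v\in V$ a new partner $v'$ with $w(v,v')=b_v/\alpha_2$. Give every other pair involving a new agent the valuation $-M$, where $M=\max_v b_v/\alpha_2$. In the outcome consisting of the pairs $\{v,v'\}$, both $v$ and $v'$ have utility $b_v$.

Consider a coalition of size between $2$ and $q$. If it lies in $V$, it satisfies the stability condition by (S). Otherwise it contains some $v'$. This agent gets utility $b_v$ if the coalition is $\{v,v'\}$, and at most $0$ otherwise. So the outcome is locally stable.

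In the coalition $V$, every member improves by a factor of at least $\alpha_mK$. ∎

All our witnesses have the following form. Split $V$ into parts. Choose a *cross weight* $x$ and a *penalty* $z_P\ge0$ for each part $P$. Pairs in different parts have valuation $x$, and pairs inside $P$ have valuation $x-z_P$. Thus, if $|S|=n+1$ and $v\in S\cap P$,
$$d_S(v)=xn-z_P\big(|S\cap P|-1\big).\tag{2}$$
This extends the one-part and two-part examples in [1, Theorems 3, 4 and 6].

The simplest case is the *uniform witness* of [1], with all valuations equal to $\rho$ and all baselines equal to $1$. It is a witness for $\rho N$ whenever $g(n)\ge\rho n$ for $1\le n\le p$.

In each case of Theorem 2, let $K$ denote the stated formula for $G$. It is the cost of a partition of $N$ into parts of size at most $p$. In case (b), this is because $j\,g(N/j)$ is the cost of splitting $N$ into $j$ parts as equally as possible. Hence $G\le K$. It therefore suffices to construct a witness for $K$, since then
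$$\alpha_mK\le f^*(q,m)\le\alpha_mG\le\alpha_mK.$$

### 4.2 The concave case

Put $\rho=\min\{g(1),g(p)/p\}$. By concavity, $g(n)\ge\rho n$ for $1\le n\le p$. If $\rho=g(1)$ or $r=0$, then $\rho N\ge K$, and the uniform witness suffices.

So assume $r\ge1$ and $\rho=g(p)/p$. Set
$$x=\min\{g(1),\,g(r)/r\}\ge\rho,\qquad z=px-g(p)\ge0.$$
Use cross weight $x$, baselines $1$, and the following parts:

- $r$ parts of size $t+1$, each with penalty $z$;
- one part $L$ of size $t(p-r)+1$, with penalty $z/(p-r)$.

The number of agents is $r(t+1)+t(p-r)+1=m$. By (2), every agent satisfies
$$d_V(v)=xN-tz=tg(p)+rx\ge K.$$

To check (S), let $|S|=n+1$ with $1\le n\le p$.

Suppose $n\le r$. Every member has $d_S(v)\le xn$. The inequality $xn\le g(n)$ holds at $n=1$ and at $n=r$, and so it holds between them by concavity.

Suppose $r<n\le p$. Either $S$ contains two agents from one of the first $r$ parts, or it contains at least $n+1-r$ agents of $L$. In both cases, (2) gives a member with
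$$d_S(v)\le xn-z\,\frac{n-r}{p-r}.$$
The right side is affine in $n$. It equals $xr\le g(r)$ at $n=r$, and it equals $g(p)$ at $n=p$. By concavity, it is at most $g(n)$ for $r\le n\le p$. This proves (a).

**The case $(q,m)=(5,10)$.** For FHGs with $k=1$, the witness has two groups. Three agents value one another at $-1$, seven agents value one another at $1$, and all valuations between the groups are $2$. Every agent has $d_V(v)=12$, so the improvement factor is $1.2$. Subtracting $1$ from all these valuations gives the ASHG witness, with factor $3$.

### 4.3 The convex case

Put $\mu=K/N>0$ and $e(y)=g(y)-\mu y$. The function $e$ is convex on $[1,p]$. By the definition of $K$,
$$e(N/j)\ge0\quad\text{for every positive integer }j\text{ with }N/j\in[1,p].\tag{3}$$
If $e(n)\ge0$ for all $n\in\{1,\dots,p\}$, use the uniform witness with $\rho=\mu$.

Otherwise, choose $n_0\in\{1,\dots,p\}$ with $e(n_0)<0$. By (3), $n_0$ does not divide $N$; in particular $n_0\ge2$. Define
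$$h=\lfloor N/n_0\rfloor,\qquad a=\frac N{h+1},\qquad a'=\frac Nh.$$
Then $1\le h\le N-1$ and $1\le a<n_0<a'$. With $n$ ranging over $\{1,\dots,p\}$, put
$$\sigma=\max_{n>a}\frac{-e(n)}{n-a},\qquad \tau=\max_{n<a'}\frac{-e(n)}{a'-n}.$$
Both numbers are positive, because $n_0$ occurs in both maxima. We claim that, for all $n\in\{1,\dots,p\}$,
$$e(n)\ge\sigma(a-n)\qquad\text{and}\qquad e(n)\ge\tau(n-a').\tag{4}$$

The first inequality holds by definition for $n>a$, and the second holds by definition for $n<a'$. For the remaining values, let $c\in\{a,a'\}\cap[1,p]$. Then $e(c)\ge0$ by (3), which covers $n=c$. For $1\le n_1<c<n_2\le p$, convexity and $e(c)\ge0$ give
$$\frac{e(n_1)}{c-n_1}+\frac{e(n_2)}{n_2-c}\ge0.$$
Taking $c=a$, with $n_2$ attaining $\sigma$, proves the first inequality for $n<a$. Taking $c=a'$, with $n_1$ attaining $\tau$, proves the second for $n>a'$. This establishes (4).

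Now set
$$x=\mu+\sigma(a-1)>0,\qquad \beta=\frac{x}{\mu+\tau}>0.$$
Use cross weight $x$ and two parts with separate baselines:

- a part $H$ of size $h+1$, with baseline $\beta$ and penalty $\beta\tau a'$;
- a part $L$ of size $N-h$, with baseline $1$ and penalty $\sigma a$.

By (2),
$$d_V(v)=xN-h\beta\tau a'=\beta\mu N=\beta K\qquad(v\in H),$$
$$d_V(v)=xN-(N-h-1)\sigma a=\mu N=K\qquad(v\in L).$$

Let $|S|=n+1$ with $1\le n\le p$. If $S$ has at least two members in $H$, then each of them satisfies
$$d_S(v)\le xn-\beta\tau a'=\beta\big(\mu n+\tau(n-a')\big)\le\beta g(n),$$
by (4). Otherwise $S$ has at least $n\ge1$ members in $L$, and each of them satisfies
$$d_S(v)\le xn-(n-1)\sigma a=\mu n+\sigma(a-n)\le g(n).$$
So (S) holds, which proves (b).

### 4.4 Nonincreasing $g(n)/n$

Here $p<N\le2p$. Put $J=\lfloor N/2\rfloor$. Let $\rho_j=g(j)/j$ for $1\le j\le J$, and let $\rho_0=\rho_1$. Then $\rho_0\ge\dots\ge\rho_J>0$, and
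$$K\le g(J)+g(N-J)\le N\rho_J.\tag{5}$$

Use cross weight $1$ and parts $V_0,\dots,V_J$. Each part is a pair, except that $V_J$ is a singleton if $N$ is even. This gives $N+1$ agents. The part $V_j$ has baseline $1/\rho_j$ and penalty $N-K/\rho_j$, which is nonnegative by (5). By (2), $d_V(v)\ge Kb_v$ for all $v$.

Let $|S|=n+1$ with $1\le n\le p$. For $v\in S\cap V_j$,
$$\frac{d_S(v)}{b_v}=\begin{cases}n\rho_j&\text{if }|S\cap V_j|=1,\\ K-(N-n)\rho_j&\text{if }|S\cap V_j|=2.\end{cases}$$

Suppose $n\le J$. If $S$ contains both members of a pair $V_j$, their ratio is at most $n\rho_J\le g(n)$, by (5). Otherwise $S$ meets $n+1$ parts. One of these has index $j\ge n$, and its member has ratio $n\rho_j\le g(n)$.

Suppose $n>J$, and put $\ell=N-n$. Then $1\le\ell<N/2$, so $V_0,\dots,V_\ell$ are all pairs. The set $S$ omits only $\ell$ agents, so it contains one of these pairs. The members of that pair have ratio at most
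$$K-\ell\rho_\ell=K-g(N-n)\le g(n).$$
This proves (c) and completes the proof of Theorem 2. ∎

## 5. Proof of Corollary 3

**Part 1.** For FHGs, $g(n)=k(n+1)$ when $n\ge1$. For ASHGs, $g(n)=k$ when $n\ge1$. Both sequences are affine, so Theorem 2 applies. A partition of $N$ into $j$ parts costs $k(N+j)$ and $kj$, respectively. The least possible number of parts is
$$\lceil N/p\rceil=1+\Big\lfloor\frac{m-2}{q-1}\Big\rfloor.$$
This gives both formulas.

**Part 2.** The sequence $(n+1)^\gamma$ is concave for $0\le\gamma\le1$ and convex otherwise. Every sequence of at most three terms is concave or convex, which covers $q\le4$. If $\alpha$ is hospitable, then $g(n)/n$ is nonincreasing, so case (c) applies when $m\le2q-1$.

**Part 3.** Suppose $g(0),g(1),\dots$ is concave. Then $g(n)\le ng(1)$ for all $n$, so the minimum in Theorem 2(a) equals $D$.

Conversely, suppose $f^*(q,m)=\alpha_mD$ for all $m>q\ge2$. Theorem 1 then forces $D=G$ for all these pairs. Taking $p=2$ and $N=4$ gives $g(2)\le2g(1)$. Taking $p\ge3$ and $N=2p-2$ gives $g(p)+g(p-2)\le2g(p-1)$. These are exactly the concavity inequalities. ∎

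## 6. Proof of Theorem 4

We exchange several agents at once to find a set $Z$ of at most $q$ agents in which all small subsets have large cuts. We then use stability inside $Z$ to find a cut that is too small.

Put
$$\varepsilon=\frac{r+\sqrt q}{q-r},\qquad\theta=\frac78+10\varepsilon.$$
By Theorem 1, we may assume $\theta<1$. Replace each $b_v$ by $kb_v$. Local stability then gives:

> **(S′)** Every nonempty set $S$ with $|S|\le q$ has a member $v$ with $d_S(v)\le b_v$.

Suppose, for a contradiction, that a coalition $C$ of size $m$ has $d_C(v)>(t+\theta)b_v$ for all $v\in C$. Use Lemma 5 to remove $t-2$ blocks of size $p$. The remaining set $V$ has $2q+r-1$ agents, each with $d_V(v)>(2+\theta)b_v$. Increasing the baselines preserves (S′), so we may assume
$$d_V(v)=(2+\theta)b_v>0\qquad(v\in V).\tag{6}$$

**Step 1: a small set with large cuts.** Put $\Phi(S)=w(S)-b(S)$. By (S′), we can delete an element from any nonempty set of size at most $q$ without decreasing $\Phi$.

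Let $j=\lfloor(q-r+1)/2\rfloor$, so that $2j\ge q-r\ge2$. Choose $T_1$ to maximize $\Phi$ among the $(q-j)$-subsets of $V$. Choose $T_2$ in the same way within $V\setminus T_1$. Put $Z=V\setminus(T_1\cup T_2)$. Then
$$|Z|=2j+r-1\le q.$$

Let $X\subseteq Z$ with $|X|\le j$, and let $i\in\{1,2\}$. We can delete $|X|$ elements from $T_i\cup X$ without decreasing $\Phi$. The resulting set was a candidate for $T_i$, so $\Phi(T_i\cup X)\le\Phi(T_i)$. Equivalently,
$$w(X,T_i)\le b(X)-w(X).$$
Summing (6) over $X$ gives
$$(2+\theta)b(X)=2w(X)+w(X,T_1)+w(X,T_2)+w(X,Z\setminus X).$$
Consequently,
$$w(X,Z\setminus X)\ge\theta\,b(X)\qquad(X\subseteq Z,\ |X|\le j).\tag{7}$$

Scale all valuations and baselines so that $b(Z)=1$. Since the valuations are nonnegative, (6) also gives
$$d_Z(v)\le(2+\theta)b_v\le3b_v\qquad(v\in Z).\tag{8}$$

**Step 2: a fractional version of (7).** For $\pi\in[0,1]^Z$, define
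$$b(\pi)=\sum_{v\in Z}\pi_vb_v,\qquad Q(\pi)=\sum_{\{u,v\}\subseteq Z}w(u,v)\,(\pi_u+\pi_v-2\pi_u\pi_v).$$
Note that $Q(1-\pi)=Q(\pi)$. Call $\pi$ *admissible* if $\sum_v\pi_v\le|Z|/2$. We claim that every admissible $\pi$ satisfies
$$Q(\pi)\ge\theta\,b(\pi)-4\varepsilon.\tag{9}$$

Form a random set $Y$ by including each $v$ independently with probability $\pi_v$. If $|Y|\le j$, let $X=Y$. Otherwise, let $X$ be a uniformly random $j$-subset of $Y$. The variable $|Y|$ has mean at most $|Z|/2$ and variance at most $|Z|/4$. Hence, for each $v$,
$$\Pr(v\in Y\setminus X)\le\frac{\mathbb E\max\{|Y|-j,0\}}{j}\le\frac{r-1+\sqrt{|Z|}}{2j}\le\varepsilon.$$

Put $\Psi(S)=w(S,Z\setminus S)-\theta b(S)$. By nonnegativity and (8), deleting $v$ from a set changes $\Psi$ by at most $4b_v$. Also $\Psi(X)\ge0$ by (7). Thus
$$Q(\pi)-\theta b(\pi)=\mathbb E\,\Psi(Y)\ge-4\varepsilon,$$
which is (9). Taking $\pi\equiv\frac12$ gives
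$$w(Z)\ge\theta-8\varepsilon.\tag{10}$$

**Step 3: a cut that is too small.** Since $|Z|\le q$, repeated use of (S′) orders $Z$ so that each $v$ has total valuation at most $b_v$ to the earlier agents. In this order, choose a vector
$$y=(0,\dots,0,\eta,1,\dots,1),\qquad 0\le\eta\le1,$$
with $b(y)=3/4$. Put $c=Q(y)$ and
$$W_1=\sum_{\{u,v\}\subseteq Z}w(u,v)\,y_uy_v,\qquad W_0=\sum_{\{u,v\}\subseteq Z}w(u,v)(1-y_u)(1-y_v).$$
Then $W_0+W_1+c=w(Z)$.

If $u$ precedes $v$, then $y_u+y_v-y_uy_v=y_v$. The choice of order therefore gives
$$c+W_1\le b(y)=\frac34.\tag{11}$$
By (8),
$$c+2W_0=\sum_{v\in Z}(1-y_v)d_Z(v)\le\frac{2+\theta}4.$$
Combining these two inequalities with (10), we get
$$c=(c+2W_0)+2(c+W_1)-2w(Z)\le2-\frac74\theta+16\varepsilon\le\frac{15}{32}.\tag{12}$$

Let $\xi$ be the largest number in $[0,1]$ for which $\pi=\xi y$ is admissible. Then $\xi\ge1/2$. Put $\beta=b(\pi)=3\xi/4$. By (11) and (12),
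$$Q(\pi)=\xi c+2\xi(1-\xi)W_1\le\xi(2\xi-1)c+\frac32\xi(1-\xi)\le\beta\Big(\frac{11}8-\beta\Big).$$

If $\beta\ge1/2$, this gives $Q(\pi)\le\frac78b(\pi)$.

If $\beta<1/2$, then $\xi<1$. Hence $\sum_v\pi_v=|Z|/2$, and $1-\pi$ is admissible too. The function $\beta(\frac{11}8-\beta)$ is increasing on $[0,\frac12]$, so
$$Q(1-\pi)=Q(\pi)\le\frac7{16}\le\frac78\,b(1-\pi).$$

In either case, some admissible $\pi'$ has $b(\pi')\ge1/2$ and $Q(\pi')\le\frac78b(\pi')$. But (9) gives
$$Q(\pi')\ge\frac78b(\pi')+10\varepsilon\,b(\pi')-4\varepsilon>\frac78b(\pi').$$
This contradiction proves Theorem 4. ∎

## 7. What remains open

We have not proved that $f^*(q,m)=\alpha_mG$ for arbitrary $\alpha$ when $q\ge5$. Theorem 4 improves on (1) only when $r/q$ is small, which requires large $q$, and we do not claim that the constant $7/8$ is optimal.
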